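\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\ls}{\lesssim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\title{Convergence to a single roll for the Boussinesq equations with fixed heat flux near the onset of convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
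We study two-dimensional convection between rigid plates with prescribed heat flux. Chapman and Proctor predicted from a formal amplitude equation that, slightly above onset, a long box ends up containing one roll. For the full Boussinesq equations, and for Rayleigh numbers $R$ in an interval $(720,720+c)$ independent of the width $\Gamma$ of the box, we find all steady states and prove that among the convective ones only the single rolls are stable. If also $R-720\le c/\Gamma$, we prove that every solution converges, whatever its initial size. When convection is possible, the limit is a single roll for an open and dense set of data.
\end{abstract}

\section{Introduction}

Chapman and Proctor \cite{CP} investigated a layer of fluid heated from below, in which the heat flux through the plates is prescribed. In two dimensions the velocity $u$ and the temperature $-z+\theta$ satisfy
\begin{equation}\label{B}
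\begin{array}{ll}
\sigma(u_t+u\cdot\nabla u)+\nabla\Pi=\Delta u+R\theta e_z,\quad \operatorname{div}u=0&\text{in }(0,\Gamma)\times I,\\
\theta_t+u\cdot\nabla\theta=\Delta\theta+u_2&\text{in }(0,\Gamma)\times I,\\
u=0,\quad\theta_z=0&\text{for }z=\pm\frac12,\\
u_1=\partial_xu_2=\theta_x=0&\text{for }x=0,\Gamma.
\end{array}
\end{equation}
Here $I=(-\frac12,\frac12)$, $\sigma>0$ is the inverse Prandtl number and $R$ is the Rayleigh number. The plates are rigid, and the side walls are stress-free and insulating. The mean of $\theta$ is conserved and we take it to be zero.

In an infinite layer conduction loses stability at $R=720$, and the critical wave number is zero \cite{HJP}. We set
\[
\ep=1-720/R .
\]
A long-wave expansion \cite{CP} gives, for the vertical mean $\bar\theta$, the equation
\begin{equation}\label{CP}
\bar\theta_t=\Big(-\ep\bar\theta_x+\tfrac{10}7\bar\theta_x^3-\kappa\bar\theta_{xxx}\Big)_x,\qquad\kappa>0.
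\end{equation}
This is a Cahn--Hilliard equation for $\bar\theta_x$. Chapman and Proctor found that each of its roll patterns is unstable to a longer one. They concluded that a long box will in the end hold a single roll.

The prediction has been much used. Very wide cells were computed in \cite{HMW}. The same mechanism has been proposed for the aggregation of turbulent cells into a supergranule \cite{VSS}. Recently Lewis, Zheng and Goluskin \cite{LZG} followed domain-filling rolls numerically to larger $R$, where these may break up. For the regime near onset they rely on the asymptotics of \cite{CP}. We know of no proof of the prediction for \eqref{B}.

The rigorous results known to us are of a different kind. Attractor bifurcation theory, developed for fixed plate temperatures in \cite{MW,SSW}, describes a neighbourhood of the first instability of a given container. For Kolmogorov flow, which also has a long-wave instability, the Cahn--Hilliard approximation was studied in \cite{Sch}, and the small steady states in \cite{AFL}.

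An approximation by \eqref{CP} does not decide the question. Equation \eqref{CP} is a gradient flow, while \eqref{B} has no such structure. Moreover, the interaction which merges wide rolls is exponentially small in their width, and so can be far smaller than the terms neglected in \eqref{CP}. Finally, \eqref{CP} says nothing about large solutions.

Let $\cX$ be the space of $U=(u,\theta)\in H^1$ such that $\operatorname{div}u=0$, $u=0$ on the plates, $u_1=0$ on the side walls and $\int\theta=0$. Our result is the following.

\begin{theorem}\label{main}
Let $\sigma>0$. There are $\ep_0>0$ and, for each $\ep\in(0,\ep_0]$, a length $\ell_c$ comparable to $\ep^{-1/2}$, such that the following holds for every $\Gamma>0$.
\begin{enumerate}
\item[(a)] The steady states of \eqref{B} are exactly $U=0$ and two states $U_n^\pm$ for each integer $n$ with $1\le n<\Gamma/\ell_c$. The state $U_n^\pm$ consists of $n$ rolls of width $\Gamma/n$.
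\item[(b)] Suppose $\Gamma>\ell_c$. Then $U_1^\pm$ are exponentially stable and all other steady states are unstable. The linearisation at $U_n^\pm$ has at least $n-1$ positive eigenvalues, counted with multiplicity.
\item[(c)] Suppose $\ep\Gamma\le\ep_0$. Then every solution with data in $\cX$ converges in $\cX$ to a steady state as $t\to\infty$. If $\Gamma>\ell_c$, the data for which the limit is $U_1^+$ or $U_1^-$ form an open and dense subset of $\cX$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) restrict neither the width of the box nor the size of the steady states. Part (c) extends far beyond the range $\ep=O(\Gamma^{-2})$ of weakly nonlinear theory, and it allows a number of steady states of order $\Gamma^{1/2}$. We do not prove convergence when $\ep\Gamma>\ep_0$. By reflection, the theorem also describes the mirror-symmetric flows in a layer of period $2\Gamma$. We do not treat periodic flows without that symmetry.

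Let us describe the method. In Section \ref{s2} we reduce the steady problem to an exact second order equation for an amplitude $A\approx\bar\theta_x$. This is Kirchg\"assner's spatial centre manifold \cite{Kir}, constructed in the manner of \cite{FS,VG}. We also show that a time-dependent solution satisfies the reduced equation up to an error bounded by its own time derivative. The error is therefore exponentially small when the motion is exponentially slow.

In Section \ref{s3} we prove that all steady states are small, uniformly in $\Gamma$, and we count them. Their spectra are studied in Section \ref{s4}. A parity argument gives the instability without computing any exponentially small eigenvalue.

In Section \ref{s5} we take the Lagrangian that the construction of Zelenyak \cite{Zel} associates with the reduced equation, and add a large multiple of $\|U_t\|^2$. We prove that the sum eventually decreases along every solution of \eqref{B}.

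\paragraph{Notation.} Constants $c,C>0$, and those implied by $\ls$, $\asymp$ and $O(\cdot)$, depend only on $\sigma$ unless stated otherwise. We decrease $\ep_0$ finitely many times. A bar denotes the mean over $I$, and $Pg=g-\bar g$. The $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$. We put $J(a,g)=a_xg_z-a_zg_x$ and $\|U\|_E^2=\sigma R^{-1}\|u\|^2+\|\theta\|^2$.

\section{A reformulation of \eqref{B}}\label{s2}

The temperature $T=\theta-z$ has mean zero and satisfies $\frac{d}{dt}\|T\|^2+\|\nabla T\|^2\le\Gamma$. Hence $\theta$, and then $u$, are bounded in $L^2$. The standard two-dimensional theory \cite{Hen,Tem} now shows that \eqref{B} generates a smooth semiflow $S(t)$ on $\cX$. Its orbits are precompact, and they are smooth for $t>0$.

\subsection{The heat flux and the critical quadratic form}

We extend solutions by reflection to $2\Gamma$-periodic fields on $\Sigma=\bR\times I$. Write
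\[
u=(-\psi_z,\psi_x),\qquad\vt=P\theta,\qquad q=\bar\theta_x,\qquad V=(\psi,\vt,q).
\]
Then $\psi=\psi_z=0$ on $\partial\Sigma$, the functions $\psi,q$ are odd in $x$, and $\vt$ is even. We call such a periodic $V$ a \emph{box field}. It determines $U$. With $e=(0,0,1)$, system \eqref{B} becomes
\begin{equation}\label{sys}
\cL V=\cN_\ep(V)+Fe+g,\qquad\bar\theta_t=F_x,
\end{equation}
where
\begin{align*}
\cL V&=\big(\tfrac1{720}\Delta^2\psi+q+\vt_x,\ -\Delta\vt-P\psi_x,\ q+\bar\psi\big),\\
\cN_\ep(V)&=\big(\tfrac\ep{720}\Delta^2\psi+\sigma R^{-1}J(\psi,\Delta\psi),\ q\psi_z-PJ(\psi,\vt),\ \overline{\psi\vt_z}\big),\\
g&=(\sigma R^{-1}\Delta\psi_t,\ -\vt_t,\ 0).
\end{align*}
The third component defines $F=q+\bar\psi-\overline{\psi\vt_z}$, which is minus the horizontal heat flux. It is odd and periodic, so it vanishes at $x=0,\Gamma$. In particular, $F\equiv0$ for a steady state. The symmetries
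\[
\cS_1V=(-\psi,\vt,-q)(-x,z),\qquad\cS_2V=-(\psi,\vt,q)(x,-z)
\]
both reverse the sign of $F$.

Let $\varphi(z)=30(z^2-\frac14)^2$. Then $\varphi''''=720$, $\bar\varphi=1$ and $\overline{\varphi^2}=10/7$. We define two densities,
\[
|V|^2=q^2+\int_I\big(|\nabla^2\psi|^2+|\nabla\vt|^2\big)dz,\qquad
d_V=\int_I\big(|\psi_{zz}+q\varphi''|^2+|\nabla\psi_x|^2+|\nabla\vt|^2\big)dz,
\]
and put $N(V)^2=\int|V|^2dx$ and $D(V)=\int d_V\,dx$. For box fields such integrals are over $(0,\Gamma)$. Otherwise they are over $\bR$. Let $X$ be the space of $V\in H_0^2(\Sigma)\times H^1(\Sigma)\times L^2(\bR)$ with $\bar\vt=0$, normed by $N$. We read the first equation of \eqref{sys} weakly, testing with compactly supported elements of $X$. The operator $\cL$ is symmetric, with quadratic form
\[
Q(V)=\tfrac1{720}\|\Delta\psi\|^2+\|\nabla\vt\|^2+\|q\|^2+2(\psi,q+\vt_x).
\]
Local size is measured by
\[
[V]_x^2=\int_\bR\operatorname{sech}(x-x')|V|^2(x')\,dx',\qquad b(V)=\sup_x[V]_x .
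\]
Fix a smooth even $\zeta_0\ge0$ of integral one, supported in $[-\frac12,\frac12]$, and let $\zeta=\zeta_0*\zeta_0$. The \emph{amplitude} of $V$ is
\[
A=\cA V=\zeta*q .
\]
The Poincar\'e inequality in $z$ and the Sobolev inequalities show that $[V]_x$ controls the norms of $\psi$ in $H^2\cap L^\infty$ and of $u,\vt$ in $H^1\cap L^4$ on $(x-1,x+1)\times I$. It also controls each derivative of $A$ at $x$.

\begin{lemma}\label{coer}
Let $V\in X$, or let $V$ be a box field with $\Gamma\ge1$. Then $Q\asymp D$ and
\begin{gather}
\|q+\bar\psi\|+\|q-A\|+\|A'\|_{H^2}\ls D^{1/2},\label{c1}\\
N^2\ls D+\|A\|^2,\qquad b^2\ls D+\|A\|_\infty^2\ls ND^{1/2}.\label{c2}
\end{gather}
For box fields we also have
\begin{equation}\label{c3}
N^2\ls D+\|\bar\theta\|D^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives
\[
Q=\tfrac1{720}\big(\|\psi_{zz}+q\varphi''\|^2+2\|\psi_{xz}\|^2+\|\psi_{xx}\|^2\big)+\|\nabla\vt\|^2-2(P\psi_x,\vt).
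\]
The function $\psi_x$ has equal values on the two plates, so $\|P\psi_x\|\le\|\psi_{xz}\|/2\pi$. Also $\|\vt\|\le\|\vt_z\|/\pi$. The last term of $Q$ is thus at most $\pi^{-2}\|\psi_{xz}\|\|\vt_z\|$ in modulus. Since $\pi^4>90$, we get $Q\asymp D$.

The function $q+\bar\psi$ is the mean of $\psi+q\varphi$, so $\|q+\bar\psi\|\ls D^{1/2}$. Clearly $\|\bar\psi_x\|\ls D^{1/2}$. Writing $q=(q+\bar\psi)-\bar\psi$ gives \eqref{c1}. The other claims follow from $|V|^2\ls d_V+(q-A)^2+A^2$ and $D\ls N^2$, together with $\|A\|_\infty^2\le2\|A\|\|A'\|$ and $\|A\|^2=-(\zeta*\bar\theta,A')$.
\end{proof}

\subsection{The linear problem on the strip}

For $0<\eta<\frac12$, let $X_\eta$ consist of the fields that lie locally in $X$ and have $\|V\|_\eta=\sup_xe^{-\eta|x|}[V]_x<\infty$. For a functional $G$, let $[G]_x^*$ be its norm on test fields supported in $[x-1,x+1]\times\bar I$. We define $X_\eta^*$ by $\sup_xe^{-\eta|x|}[G]_x^*<\infty$. Since $J(\psi,\Delta\psi)=\operatorname{curl}\operatorname{div}(u\otimes u)$, the map $\cN_\ep$ is locally a continuous quadratic polynomial, and
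\begin{equation}\label{Nb}
[\cN_\ep(V)]_x^*\ls|\ep|[V]_x+[V]_x^2 .
\end{equation}

\begin{lemma}\label{lin}
There is $\eta_0\in(0,\frac12)$ such that, for $0<\eta<\eta_0$, the map $V\mapsto(\cL V,A(0),A'(0))$ is an isomorphism from $X_\eta$ onto $X_\eta^*\times\bR^2$. If $V\in X_\eta$ and $\cL V=e$, then $A''$ is a negative constant.
\end{lemma}

\begin{proof}
Put $\cM V=\cL V+(\cA V)e$. Its form $Q(V)+\|\zeta_0*q\|^2$ is coercive on $X$ by Lemma \ref{coer}. Conjugation by $e^{w(x)}$, with $w$ bounded and $|w'|+|w''|$ small, changes $\cM:X\to X^*$ by a small operator. Hence, for some $\eta_1>0$,
\[
[\cM^{-1}G]_x\ls\sum_{j\in\mathbb Z}e^{-\eta_1|x-j|}[G]_j^* .
\]
So $\cM:X_\eta\to X_\eta^*$ has a bounded right inverse for $\eta<\eta_1$. It is also injective, as one sees by testing with $\cM^{-1}G$ for compactly supported $G$.

By translation invariance, $\cA\cM^{-1}(ae)=K*a$ for scalar functions $a$. The kernel $K$ is smooth, and all its derivatives decay exponentially at a common rate. The equation $\cL V=G$, together with $A=\cA V$, is equivalent to
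\begin{equation}\label{eqv}
V=\cM^{-1}(G+Ae),\qquad A-K*A=\cA\cM^{-1}G.
\end{equation}

Let $\mu(k)$ be the minimum of the Hermitian form $Q$, per unit length, over fields proportional to $e^{ikx}$ with $q=e^{ikx}$. The minimiser satisfies $\cL V=\mu(k)e^{ikx}e$. Therefore $1-\hat K=\mu/(\mu+\hat\zeta)$, where $\hat\zeta\ge0$ and $\hat\zeta(0)=1$. We have $\mu(k)\asymp\min(k^2,1)$. Indeed, for the upper bound take $\vt=0$ and $\psi=-q\varphi$ or $\psi=0$. For the lower bound use $1\le|q+\bar\psi|+|\bar\psi_x|/|k|$.

Thus the only real zero of $1-\hat K$ is a double zero at $k=0$. It follows that $\Lambda(k)=-k^2/(1-\hat K(k))$ and $1/\Lambda(k)$ are holomorphic, with polynomial growth, in some strip $|\operatorname{Im}k|<2\eta_0<\eta_1$. They define mutually inverse convolution operators on the smooth functions all of whose derivatives are $O(e^{\eta|x|})$. The second equation in \eqref{eqv} is then equivalent to
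\[
A''=\Lambda(-i\partial_x)\cA\cM^{-1}G .
\]
For given $A(0)$ and $A'(0)$ this has exactly one solution, and its derivatives are $O(e^{\eta|x|})$. For $G=e$ we obtain $A''=\Lambda(0)<0$.
\end{proof}

\subsection{Reduction to an ordinary differential equation}

Choose a smooth $\chi_*$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\delta>0$ put
\[
\cN_\ep^\delta(V)=\chi_*\big([V]_x^2/\delta^2\big)\,\cN_\ep(V).
\]
Fix $\eta=\eta_0/8$. For a periodic field $W$ on $\Sigma$ let
\[
\rho[W](x)^2=\int_\Sigma e^{-\eta|x-x'|}|W(x',z)|^2\,dz\,dx'.
\]
Then $\|\rho[W]\|\ls\|W\|$, with norms taken over a period. We usually omit the argument $\ep$ below.

\begin{proposition}\label{red}
There is $\delta>0$ such that the following holds for $|\ep|\le\ep_0$.
\begin{enumerate}
\item[(a)] For $(a,p,F)\in\bR^3$, the problem
\[
\cL V=\cN_\ep^\delta(V)+Fe,\qquad A(0)=a,\quad A'(0)=p
\]
has a unique solution $\cV(a,p,F)\in X_\eta$. It is Lipschitz in $(a,p,F)$ with values in $X_\eta$, and $C^5$ in $(a,p,F,\ep)$ with values in $X_{7\eta}$.
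\item[(b)] Its amplitude solves $A''=f(A,A',F)$. The function $f$ is $C^5$ in $(A,p,F,\ep)$, even in $p$ and odd in $(A,F)$.
\item[(c)] If a smooth solution of \eqref{B} has $b(V)\le\delta$ at some time, then at that time, for all $x$,
\[
\big\|V(\cdot+x)-\cV(A(x),A'(x),F(x))\big\|_\eta+\big|A''-f(A,A',F)\big|(x)\ls\rho[U_t](x).
\]
\item[(d)] Consider a steady state with $b(V)<\delta$. Let $\tilde U$ be an eigenfunction of the linearisation, with eigenvalue $\lambda$, amplitude $B$ and linearised flux $\tilde F$. Then
\[
|\cJ B-f_F\tilde F|\ls|\lambda|\rho[\tilde U],\qquad\text{where }\cJ B=B''-f_pB'-f_AB.
\]
The derivatives of $f$ are evaluated at $(A,A',0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The first two $x$-derivatives of $[V]_x^2$ are $O([V]_x^2)$. Hence the restriction of $\cN_\ep^\delta(V)$ to $[x-1,x+1]$ is a smooth function of $V$ in the Hilbert norm $[\,\cdot\,]_x$, and it vanishes unless $[V]_x\ls\delta$. Its derivatives of each order are bounded uniformly in $x$. By \eqref{Nb}, the first derivative in $V$ is $O(\delta+|\ep|)$.

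Let $\cR$ be the inverse given by Lemma \ref{lin}. For small $\delta$ and $\ep_0$, the map
\[
V\mapsto\cR\big(\cN_\ep^\delta(V)+Fe,\,a,\,p\big)
\]
has Lipschitz constant at most $\frac12$ in each $X_{j\eta}$, $1\le j\le7$. This gives $\cV$ and its Lipschitz bound.

Let $V_n$ be the iterates starting from zero. By induction they are $C^6$ functions of the parameters with values in $X_{7\eta}$, and their derivatives of order $j$, $1\le j\le6$, are bounded in $X_{j\eta}$. Here we use that a family which is $C^6$ on each bounded $x$-interval, with derivatives $O(e^{6\eta|x|})$, is $C^6$ for the weight $7\eta$. By the chain rule,
\[
\|\partial^jV_{n+1}\|_{j\eta}\le\tfrac12\|\partial^jV_n\|_{j\eta}+C_j,
\]
where $C_j$ depends only on bounds for lower derivatives. So all these bounds are uniform in $n$. By interpolation, $V_n\to\cV$ locally in $C^5$.

(b) Put $f(a,p,F)=(\cA\cV(a,p,F))''(0)$. The modified equation respects translations and $\cS_1,\cS_2$. Uniqueness gives the differential equation and $f(-a,p,-F)=f(-a,-p,-F)=-f(a,p,F)$.

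(c) Take $x=0$. The field $V$ solves the fixed point problem for $\cV(A(0),A'(0),F(0))$ with the extra source $(F-F(0))e+g$. Since $F_x=\bar\theta_t$, the local norm of this source at $x'$ is at most $C(1+|x'|)^{1/2}e^{\eta|x'|/2}\rho[U_t](0)$. Its norm in $X_\eta^*$ is therefore $O(\rho[U_t](0))$. The contraction property bounds the first term in (c), and the first term bounds the second.

(d) By (c), $V=\cV(A(0),A'(0),0)$. Compare $\tilde V$ with the derivative of $\cV$ at this point in the direction $(B,B',\tilde F)(0)$. Both solve the linearised fixed point problem, except that $\tilde V$ has an extra source as in (c), with $\lambda\tilde U$ in place of $U_t$. The same estimate applies.
\end{proof}

We identify $f$ by means of exact solutions. For each constant $a$ there is a parallel flow $V_a$ given by
\[
q=a,\qquad\psi=-\frac{a\varphi}{1-\ep},\qquad\vt_z=-a\psi .
\]
It solves $\cL V=\cN_\ep(V)+\Phi(a)e$, where
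\[
\Phi(a)=-\frac{\ep a}{1-\ep}+\frac{10a^3}{7(1-\ep)^2}.
\]
Hence, for small $a$,
\begin{equation}\label{par}
V_a=\cV(a,0,\Phi(a)),\qquad f(a,0,\Phi(a))=0.
\end{equation}

\begin{lemma}\label{shape}
In a neighbourhood of the origin independent of $\ep$, we have $-f_F\asymp1$ and
\[
f(A,p,0)=-A\,h(A^2/2,\,p^2/2).
\]
Here $h(r,s)$ is bounded in $C^2$, $-h_r\asymp1$, and $h(r_*,0)=0$ for $r_*=\frac7{20}\ep(1-\ep)$.
\end{lemma}

\begin{proof}
At the origin, with $\ep=0$, the field $\partial_F\cV$ solves $\cL V=e$. So $f_F=-c_1<0$ there by Lemma \ref{lin}. The function $f(A,p,0)/A$ is $C^4$ and even in both variables. The operator $A^{-1}\partial_A$ takes even $C^j$ functions to even $C^{j-2}$ functions, and likewise for $p$. Thus $h$ is $C^2$ for $r,s\ge0$, with derivatives continuous in $\ep$. We extend it to a full neighbourhood with the same properties. By \eqref{par},
\[
f(a,0,0)=-\Phi(a)\int_0^1f_F(a,0,t\Phi(a))\,dt .
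\]
This gives $h(r_*,0)=0$. It also gives $h_r(0,0)=-\frac{20}7c_1$ when $\ep=0$, and continuity finishes the proof.
\end{proof}

From now on $0<\ep\le\ep_0$. We define $\ell_c=\pi/\sqrt{h(0,0)}$, so that $\ell_c\asymp\ep^{-1/2}$.

\section{Steady state solutions to \eqref{B}}\label{s3}

\subsection{A bound independent of the width}

The energy identity shows only that a steady state is small on average. We exclude local concentrations by a weighted estimate, in the spirit of Ladyzhenskaya and Solonnikov \cite{LS}. The use of the mean temperature profile, here and in Lemma \ref{good}, goes back to Howard \cite{How}.

\begin{proposition}\label{small}
Every smooth solution of $\cL V=\cN_\ep(V)$ on $\Sigma$ with $b(V)<\infty$ satisfies $b(V)\ls\ep^{1/4}$.
\end{proposition}

\begin{proof}
Let $l\ge4$, $x_0\in\bR$, $\chi_0=\operatorname{sech}((x-x_0)/l)$ and $\chi=\chi_0^2$. Put
\[
n=\frac1l\int\chi|V|^2dx,\qquad d=\frac1l\int\chi\,d_V\,dx,\qquad\omega=\ep+\frac{1+b}l .
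\]
We first test the equation with $\chi V$. Derivatives falling on the weight bring a factor $1/l$. So the left side equals $Q(\chi_0V)+O(n)$, which is at least $cld-Cn$. The term containing $\ep$ is $O(\ep ln)$. The cubic terms containing $q$ cancel, because $\int_I(\psi_z\vt+\psi\vt_z)\,dz=0$. After integration by parts the other cubic terms are
\[
\int_\Sigma\Big(\tfrac12\chi'u_1\big(\sigma R^{-1}|u|^2+\vt^2\big)+\sigma R^{-1}\chi''\psi u_1u_2\Big).
\]
Their modulus is at most $Cl^{-1}\int\chi[V]_x^3\,dx\ls bn$. Altogether,
\begin{equation}\label{sv1}
d\ls\omega n .
\end{equation}

Next we test with $(0,\chi z,0)$. This gives
\[
-\int\chi\,q\bar\psi\,dx=\int_\Sigma\Big(\chi(\vt_z-z\psi_x-\vt\psi_x)+\chi'z(\vt_x-u_1\vt)\Big).
\]
We have $|q+\bar\psi|^2\ls d_V$ and $|V|^2\ls q^2+d_V$. It follows that
\begin{equation}\label{sv2}
n\ls d+d^{1/2}+l^{-1}(n^{1/2}+n).
\end{equation}
If $\omega$ is below a fixed small constant, \eqref{sv1} and \eqref{sv2} give $n\ls\omega$ and $d\ls\omega^2$.

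Take first $l=C(1+b)$ with $C$ large. Then $b^2\ls\sup_{x_0}ln\ls1+b$, so $b\ls1$. We may now take $l=1/\ep$, and we obtain $N(\chi_0V)\ls1$ and $D(\chi_0V)\ls\ep$. By \eqref{c2}, $b(\chi_0V)^2\ls\ep^{1/2}$. As $x_0$ is arbitrary, the claim follows.
\end{proof}

\subsection{Counting the equilibria}

By Propositions \ref{small} and \ref{red}(c), every steady state equals $\cV(0,A'(0),0)$. Its amplitude is a small periodic solution of
\begin{equation}\label{ode}
A''=-A\,h(A^2/2,\,A'^2/2)
\end{equation}
with $A(0)=A(\Gamma)=0$. Suppose $A\not\equiv0$, and let $m=\max A^2/2$. At a maximum point of $A^2$ we see that $h(m,0)\ge0$. Equality would make $A$ constant. Hence $0<m<r_*$. As in \cite{CI}, we now study the time map.

\begin{lemma}\label{period}
Let $0<m<r_*$ and $a=\sqrt{2m}$. Equation \eqref{ode} has an odd solution $A_m$ with maximum $a$ such that $A_m(x+\ell)=-A_m(x)$, where $\ell=\ell(m)$. On $(0,\ell)$ it is positive, concave and symmetric about $\ell/2$. Moreover,
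\begin{equation}\label{slope}
|A_m'|\ls a\sqrt\ep\ \text{ everywhere},\qquad|A_m'|\gtrsim a\sqrt\ep\ \text{ where }|A_m|\le a/2 .
\end{equation}
With $\ell(0)=\ell_c$, the function $\ell$ is an increasing homeomorphism of $[0,r_*)$ onto $[\ell_c,\infty)$.
\end{lemma}

\begin{proof}
Write $A^2/2=m\tau$ and $A'^2/2=m\vs(\tau)$. A quarter of the orbit is described by
\[
\vs'=-h(m\tau,m\vs),\qquad\vs(1)=0,\qquad0\le\tau\le1 .
\]
This problem also makes sense for $m=0$. We integrate backwards from $\tau=1$. By Lemma \ref{shape}, $h(m\tau,0)\asymp r_*-m\tau$. While $\vs\ge0$, Gronwall's inequality gives $\vs\ls\ep(1-\tau)$. Hence $m\vs\ls\ep(r_*-m\tau)$, and so $h(m\tau,m\vs)\asymp r_*-m\tau>0$. Thus $\vs$ stays positive on $[0,1)$, and
\begin{equation}\label{vs}
\vs\asymp(1-\tau)(r_*-m\tau).
\end{equation}
Reflection gives $A_m$, which is concave where it is positive. Estimate \eqref{slope} follows from \eqref{vs}. The half-period is
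\[
\ell(m)=\int_0^1\frac{d\tau}{\sqrt{\tau\vs(\tau)}} .
\]
This equals $\ell_c$ at $m=0$, and it tends to infinity as $m\to r_*$ by \eqref{vs}.

Finally, $\xi=\partial_m\vs$ solves $\xi'=-(\tau h_r+\vs h_s)-mh_s\xi$ with $\xi(1)=0$. So
\[
\xi(\tau)=\int_\tau^1(\tau'h_r+\vs h_s)\,e^{O(m)}\,d\tau' .
\]
Since $-h_r\asymp1$ and $\vs\ls\ep$, we get $-\xi\asymp1-\tau$. We may differentiate $\ell$ under the integral, and we find $\ell'>0$.
\end{proof}

\begin{proposition}\label{count}
Part (a) of Theorem \ref{main} holds. Every steady state satisfies $b(V)\ls\sqrt\ep$ and, uniformly on $\Sigma$,
\begin{equation}\label{roll}
\psi=-A(x)\varphi(z)+O\big(\sqrt\ep\,\|A\|_\infty\big).
\end{equation}
\end{proposition}

\begin{proof}
A nonzero steady state has $A=\pm A_m$ and $\Gamma=n\ell(m)$ for some integer $n\ge1$. By Lemma \ref{period} this requires $n<\Gamma/\ell_c$, and then $m$ is unique. The amplitude determines the state.

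Conversely, let $V^m=\cV(0,A_m'(0),0)$. Its translate by $x$ is $\cV(A_m(x),A_m'(x),0)$. Hence $b(V^m)\ls\sqrt\ep$, the cut-off is inactive, and $\cL V^m=\cN_\ep(V^m)$. By uniqueness, $V^m$ is invariant under $\cS_1$ and under
\begin{equation}\label{T}
\cT V=(\cS_2V)(\cdot+\ell(m)).
\end{equation}
So it is a box field for $\Gamma=n\ell(m)$, and it is smooth by elliptic regularity. We let $U_n^+$ correspond to $V^m$ and $U_n^-$ to $\cS_2V^m$. Comparison with the parallel flow in \eqref{par}, using \eqref{slope}, gives \eqref{roll}.
\end{proof}

The amplitude of $U_n^\pm$ vanishes exactly at the multiples of $\Gamma/n$, and neighbouring cells are mirror images. Together with \eqref{roll}, this is what we mean by $n$ rolls.

\section{Spectral analysis}\label{s4}

The linearisation of \eqref{B} at a steady state generates an analytic semigroup and has compact resolvent. At $U=0$ it is self-adjoint for $\|\cdot\|_E$, with quadratic form $-Q_\ep$, where
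\[
Q_\ep=Q-\tfrac\ep{720}\|\Delta\psi\|^2 .
\]

\begin{lemma}\label{long}
Let $\Gamma\ge1$. Let $\tilde U$ be an eigenfunction at a steady state, with $\operatorname{Re}\lambda\ge0$. Denote its amplitude by $B$ and its vertically averaged temperature by $\Theta$. Then
\[
N(\tilde V)\ls\|B\|,\qquad N(\tilde V)\ls\ep^{1/4}\|\Theta\| .
\]
In particular, $B\ne0$ and $\Theta\ne0$.
\end{lemma}

\begin{proof}
Take the real part of the energy identity for $\tilde U$. Transport by the steady velocity contributes nothing. The other terms involving the steady state are $O(b(V)N(\tilde V)^2)$. For the thermal term this is seen from the identity
\begin{equation}\label{cyc}
\int\theta_1J(\psi_1,\theta)=\int\psi_1J(\theta,\theta_1),
\end{equation}
valid when $\psi_1$ vanishes on the boundary. Hence $D(\tilde V)\ls\sqrt\ep\,N(\tilde V)^2$. Now apply \eqref{c2} and \eqref{c3}.
\end{proof}

\begin{lemma}\label{cond}
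Consider the linearisation at $U=0$ on the mode $\theta\propto\cos kx$, $\psi\propto\sin kx$. It has a positive eigenvalue if and only if $0<k<\pi/\ell_c$. That eigenvalue is unique and simple, and its eigenfunction satisfies $\cS_2\tilde V=-\tilde V$.
\end{lemma}

\begin{proof}
The form $Q_\ep$ is coercive on the subspace $q=0$. For $k=0$ this subspace is the whole mode, and for $k>0$ it has codimension one. Define $\mu_\ep(k)$ as we defined $\mu(k)$ in Lemma \ref{lin}, with $Q_\ep$ in place of $Q$. For $k>0$ there is exactly one positive eigenvalue if $\mu_\ep(k)<0$, and none otherwise.

The function $\mu_\ep$ is continuous and $\mu_\ep(0)=-\ep/(1-\ep)<0$. For $k\ge1$ we have $N^2\ls D$, so $\mu_\ep(k)>0$. At a zero $k$ of $\mu_\ep$, the minimiser gives an eigenfunction with $\lambda=0$ in the box of width $\pi/k$. Proposition \ref{red}(d) yields $B''=-h(0,0)B$, and so $k=\pi/\ell_c$.

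A simple eigenfunction is even or odd under $\cS_2$. An unstable one has $q\ne0$, so it is odd.
\end{proof}

\begin{proposition}\label{stable}
All eigenvalues of the linearisation at $U_1^\pm$ have negative real part.
\end{proposition}

\begin{proof}
By symmetry we may take $A=A_m>0$ on $(0,\Gamma)$, with maximum $a\ls\sqrt\ep$. Suppose that $\operatorname{Re}\lambda\ge0$, and use the notation of Lemma \ref{long}.

\emph{Step 1.} Let $w=-1/f_F(A,A',0)$, so $w\asymp1$. We have $\lambda\Theta=\tilde F'$, and $\tilde F$ vanishes at both ends. Therefore
\[
\lambda\|\Theta\|^2=-(\tilde F,\tilde q)=-(\tilde F,B)-(\tilde F-\zeta*\tilde F,\tilde q).
\]
Here $\|\tilde F-\zeta*\tilde F\|\ls|\lambda|\|\Theta\|$. Proposition \ref{red}(d) and Lemma \ref{long} give $\|\tilde F+w\cJ B\|\ls|\lambda|\|\Theta\|$. Also $\|B\|\le\|\tilde q\|\ls\ep^{1/4}\|\Theta\|$. Thus
\begin{equation}\label{st1}
\lambda\|\Theta\|^2\big(1+O(\ep^{1/4})\big)=(w\cJ B,B).
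\end{equation}

\emph{Step 2.} The zeros of $A$ are simple and $B$ vanishes at $0$ and $\Gamma$. So $B=A\xi$ with $\xi$ smooth on $[0,\Gamma]$. From \eqref{ode} we compute $\cJ A=A(h_rA^2+h_sA'^2)$. Integration by parts gives
\[
-(w\cJ B,B)=\mathfrak a-\int wh_sA'^2A^2|\xi|^2+\big((w'+wf_p)A\xi',A\xi\big),
\]
where
\[
\mathfrak a=\int w\big(A^2|\xi'|^2-h_rA^4|\xi|^2\big)>0 .
\]

\emph{Step 3.} We claim that $a^2\|A\xi\|^2\ls\mathfrak a$. Let $x_1$ be the first point where $A=a/2$. On $[x_1,\Gamma-x_1]$ the bound is immediate. Concavity gives $x_1\le\Gamma/4$, and \eqref{slope} gives $ax_1\ls1$. Since $A$ increases on $(0,2x_1)$, for $0<x<x_1<x'<2x_1$ we have
\[
A(x)|\xi(x)|\le A(x')|\xi(x')|+\int_0^{2x_1}A|\xi'| .
\]
Squaring and integrating yields
\[
\int_0^{x_1}A^2|\xi|^2\ls\int_{x_1}^{2x_1}A^2|\xi|^2+x_1^2\|A\xi'\|^2\ls a^{-2}\mathfrak a .
\]
The other end is treated in the same way, and the claim is proved.

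By \eqref{slope} and \eqref{ode}, $|A'|+|w'|+|f_p|\ls a\sqrt\ep$. Steps 2 and 3 then give $(w\cJ B,B)=-\mathfrak a\,(1+O(\sqrt\ep))$. With \eqref{st1} this forces $\operatorname{Re}\lambda<0$, a contradiction.
\end{proof}

\begin{proposition}\label{unstable}
The linearisation at $U_n^\pm$ has at least $n-1$ independent eigenfunctions with positive eigenvalues.
\end{proposition}

\begin{proof}
Fix $\ep$ and $n\ge2$. We consider the states $V^m$ in the boxes of width $n\ell(m)$ for $0\le m<r_*$, with $V^0=0$. The map $\cT$ in \eqref{T} satisfies $\cS_1\cT=\cT^{-1}\cS_1$. So $\cT+\cT^{-1}$ acts on box fields. It is symmetric and commutes with the linearisation. We obtain mutually orthogonal, real, invariant subspaces
\[
\cX_j=\ker\big(\cT+\cT^{-1}+2\cos(j\pi/n)\big),\qquad j=1,\dots,n-1 .
\]

We first show that zero is never an eigenvalue in $\cX_j$. The amplitude of such an eigenfunction would be a nonzero solution of $\cJ B=0$, by Proposition \ref{red}(d) and Lemma \ref{long}. On the two-dimensional space of all solutions of this equation, $\cT$ acts by $B\mapsto-B(\cdot+\ell)$. For $m=0$ this is the identity. For $m>0$ it fixes $A_m'$. Its determinant is $\exp\int_0^\ell f_p\,dx=1$, because $f_p(A_m,A_m',0)$ is odd about $\ell/2$. In both cases the only eigenvalue of $\cT+\cT^{-1}$ on this space is $2$. Since $2+2\cos(j\pi/n)\ne0$, we have a contradiction.

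Now let $m=0$. By Lemma \ref{cond}, the unstable eigenfunctions have wave numbers $k=i\pi/(n\ell_c)$, $1\le i\le n-1$. On the $i$-th of them, $\cT+\cT^{-1}$ acts as $-2\cos(i\pi/n)$. Hence each $\cX_j$ carries exactly one positive eigenvalue.

After rescaling $x$ to a fixed interval, the eigenvalue problem for $(\psi,\theta)$ is given by forms depending continuously on $m$ in norm. So any finite system of eigenvalues varies continuously \cite[Ch.~IV, \S3.5]{Kato}. For $m$ in a compact interval, the eigenvalues with $\operatorname{Re}\lambda\ge0$ lie in a bounded set. Non-real eigenvalues occur in conjugate pairs, and no eigenvalue in $\cX_j$ passes through zero. The total algebraic multiplicity of the positive eigenvalues in $\cX_j$ is therefore odd for every $m$.
\end{proof}

\section{A convergence result}\label{s5}

In this section $\ep\Gamma\le\ep_0$, and $U(t)$ is an arbitrary solution. Our aim is the following.

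\begin{proposition}\label{int}
We have $\int_1^\infty\|U_t\|_E^2\,dt<\infty$.
\end{proposition}

A solution in a box is also a solution in any multiple of that box. For the proof we may thus replace $\Gamma$ by its least multiple with $\ep\Gamma^2\ge1$. Then $\ep\Gamma\le2\sqrt{\ep_0}$. We put $\alpha=(\ep^2\Gamma)^{1/3}$, so that
\begin{equation}\label{al}
\ep\le\alpha^2,\qquad\alpha^3\le\alpha^3\Gamma\le4\ep_0 .
\end{equation}
The symbols $N,D,b$ refer to $V(t)$. We also set
\[
v=\|U_t\|_E,\qquad y=\|\bar\theta_t\|=\|F_x\|,\qquad N_1=N(V_t),\qquad D_1=D(V_t).
\]
Lemma \ref{coer} and the formula for $F$ give
\begin{equation}\label{ip}
N_1\ls D_1^{1/2}+y^{1/2}D_1^{1/4},\qquad y\le v\ls y+D_1^{1/2},\qquad\|F\|\ls(1+b)D^{1/2}.
\end{equation}

\subsection{Every solution becomes small at some time}

\begin{lemma}\label{dt}
For $t>0$,
\begin{align}
\tfrac d{dt}v^2+cD_1&\ls(\ep+b+b^2)\,v^2,\label{dt1}\\
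\tfrac d{dt}v^2+cD_1&\ls(\ep+b^2+D^{2/3})\,N_1^2.\label{dt2}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{B} in time, we find
\[
\frac12\frac d{dt}v^2+Q_\ep(V_t)=-\sigma R^{-1}\int u_t\cdot(u_t\cdot\nabla)u-\int\theta_tJ(\psi_t,\theta).
\]
Here $Q_\ep(V_t)\ge cD_1-C\ep N_1^2$. We estimate the right side on cells of unit size and sum. Ladyzhenskaya's inequality bounds it by $Cbv(v+N_1)$. With \eqref{ip} this gives \eqref{dt1}.

For \eqref{dt2}, note that $\|\partial_tu_2\|_{H^1}+\|\partial_x\partial_tu_1\|\ls D_1^{1/2}$. Each term of the first integral contains $\partial_tu_2$, except
\[
\int(\partial_tu_1)^2\partial_xu_1=-2\int u_1\,\partial_tu_1\,\partial_x\partial_tu_1 .
\]
So the first integral is $O(bN_1D_1^{1/2})$. By \eqref{cyc}, the second equals $\int\psi_t(\theta_x\vt_{tz}-\vt_z\theta_{tx})$. By \eqref{c2}, $\|\psi_t\|_\infty^2\ls N_1D_1^{1/2}$. The second integral is therefore
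\[
O\big(bN_1D_1^{1/2}+D^{1/2}N_1^{3/2}D_1^{1/4}\big).
\]
Young's inequality gives \eqref{dt2}.
\end{proof}

\begin{lemma}\label{good}
There is a time $t_0\ge1$ at which $D+v^2\ls\alpha^3$ and $b^2\ls\alpha^{3/2}$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $1<t<t^*$. The relations below hold up to errors which vanish as $t^*\to\infty$. Testing \eqref{B} with $u$, with $\theta$ and with $z$ gives
\[
R^{-1}\langle\|\nabla u\|^2\rangle=\langle\|\nabla\theta\|^2\rangle=\Big\langle\int u_2\theta\Big\rangle=\Big\langle\int\vt_z\Big\rangle .
\]
The first two equalities imply $\langle Q_\ep\rangle=0$, so $\langle D\rangle\ls\ep\langle N^2\rangle$. The third gives $\langle N^2\rangle\ls(\Gamma\langle D\rangle)^{1/2}$. Hence $\langle N^2\rangle\ls\ep\Gamma\ls1$ and $\langle D\rangle\ls\alpha^3$. By \eqref{c2} and \eqref{ip},
\[
\langle b^2\rangle+\langle\|F\|\rangle\ls\alpha^{3/2}.
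\]

Next, $y^2=-(F,q_t)\le\|F\|N_1$. With \eqref{ip} this gives $v^2\le C(\|F\|^2+D_1)$. Considering separately the cases $v^2\ge2C\|F\|^2$ and $v^2<2C\|F\|^2$, we obtain $v^2\ls\|F\|v+D_1$. Then \eqref{dt1} implies
\[
\tfrac d{dt}v^2+cv^2\ls b^2v^2+\|F\|v .
\]
Divide by $v^2+M^2\alpha^3$, where $M>0$, and average. The first term is the derivative of a function bounded below. So
\[
\Big\langle\frac{v^2}{v^2+M^2\alpha^3}\Big\rangle\ls\alpha^{3/2}+\frac1M .
\]
For a large constant $M$ the left side is below $\frac18$. Thus $v^2\le M^2\alpha^3$ on at least three quarters of the interval. Chebyshev's inequality, applied to $D$ and $b^2$, provides $t_0$.
\end{proof}

\subsection{An energy adapted to the exact steady states}

We now construct a Lagrangian for \eqref{ode}. The idea is Zelenyak's \cite{Zel}. The form we use, for nonlinearities even in $A'$, follows Fiedler, Grotta-Ragazzo and Rocha \cite{FGR}.

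Near the origin, let $H(r,s)$ be the value at $r=0$ of the solution of $ds/dr=-h$ through $(r,s)$. Then $H\in C^2$, $H_r=hH_s$ and $H_s=1+O(r)$. Define $L(A,p)$ by
\[
L_{pp}=H_s(A^2/2,p^2/2),\qquad L_p(A,0)=0,\qquad L(A,0)=-H(A^2/2,0).
\]
Then $pL_p-L=H(A^2/2,p^2/2)$. Differentiating this in $A$ gives $L_A-pL_{pA}=L_{pp}f(A,p,0)$. We set
\[
E=\int_0^\Gamma L(A,A')\,dx .
\]
Since $A$ vanishes at both ends, as long as $b$ is small we have
\begin{equation}\label{dE0}
\frac{dE}{dt}=-\int_0^\Gamma L_{pp}\big(A''-f(A,A',0)\big)A_t\,dx .
\end{equation}
By Lemma \ref{shape}, $h(r,0)/(r_*-r)\asymp1$. Therefore
\begin{equation}\label{Lb}
c(p^2+A^4)-C\ep^2\le L(A,p)\le C(p^2+A^4).
\end{equation}
We measure the solution by the quantity $\gamma$ defined by $\gamma^3=D+v^2+\alpha^3$.

\begin{lemma}\label{en}
There are $\delta_1,C_1>0$ such that, whenever $b+\gamma\le\delta_1$,
\begin{gather}
b\ls\gamma,\qquad E+C_1(\alpha^3+v^2)\asymp\gamma^3,\label{e1}\\
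\tfrac d{dt}E+cy^2\ls(\gamma^2\|F\|+v)N_1,\label{e2}\\
\tfrac d{dt}v^2+cD_1\ls\gamma^4y^2.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|F\|_\infty^2\le2\|F\|y\ls\gamma^3$. So, for small $\delta_1$, the point $(A,A',F)$ lies in the neighbourhoods used above, and Proposition \ref{red}(c) applies. Write $\rho=\rho[U_t]$, so that $\|\rho\|\ls v$.

\emph{Step 1.} Test \eqref{sys} with $(0,zA^2,0)$. We get
\[
-\int A^2q\bar\psi\,dx=\int zA^2\big(\vt_t-\psi_x+J(\psi,\vt)\big)+\int\nabla\vt\cdot\nabla(zA^2).
\]
Since $\|A\|_\infty+\sup_x\|\nabla\psi(x,\cdot)\|_{L^2(I)}\ls b$, the right side is at most $C\|A^2\|(v+D^{1/2})+CD$. By \eqref{c1}, the left side is at least $\|A^2\|^2-C\|A^2\|D^{1/2}-CD$. Hence
\begin{equation}\label{up}
\int(A'^2+A^4)\ls D+v^2 .
\end{equation}
In particular, $\|A\|_\infty^3\le3\|A^2\|\|A'\|\ls\gamma^3$. Now \eqref{c2} gives $b\ls\gamma$.

\emph{Step 2.} We have $A''=f(A,A',F)+O(\rho)$, $f(A,0,\Phi(A))=0$ and $-f_F\asymp1$. It follows that $|F-\Phi(A)|\ls|A'|+|A''|+\rho$. By Proposition \ref{red} and \eqref{par},
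\[
\|V(\cdot+x)-V_{A(x)}\|_\eta\ls(|A'|+|A''|+\rho)(x).
\]
The parallel flow satisfies $d_{V_a}\ls\ep^2a^2+a^4$. Integration in $x$ yields
\[
D\ls\ep^2\Gamma+\int(A^4+A'^2+A''^2)+v^2 .
\]
By \eqref{c1}, $\|A''\|^2\le\|A'\|\|A'''\|\ls\|A'\|D^{1/2}$. So $D\ls\alpha^3+\int(A'^2+A^4)+v^2$. Together with \eqref{Lb} and \eqref{up}, this proves \eqref{e1}.

\emph{Step 3.} The function $f_F$ is even in $p$ and in $(A,F)$. Put $c_\ep=-f_F(0,0,0)\asymp1$. Then
\[
L_{pp}\big(A''-f(A,A',0)\big)=-c_\ep F+O(\gamma^2|F|+\rho).
\]
Moreover, $A_t=\zeta*F_{xx}$ and $\|A_t\|\le\|F_{xx}\|=\|q_t\|\le N_1$. Thus
\[
(F,A_t)=-y^2+(F_x,F_x-\zeta*F_x)=-y^2+O(yN_1).
\]
Inserting these relations in \eqref{dE0} gives \eqref{e2}.

Finally, by \eqref{al} and \eqref{ip}, the right side of \eqref{dt2} is at most $C\gamma^2(D_1+yD_1^{1/2})$. Young's inequality gives \eqref{e3}.
\end{proof}

\subsection{Proof of Proposition \ref{int}}

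By \eqref{ip} and Young's inequality, for any $c'>0$ and $K\ge1$,
\begin{equation}\label{Y}
KvN_1\le c'y^2+C(c')K^4D_1 .
\end{equation}
In both steps below we keep a bound $\gamma\ls\alpha$. By \eqref{e1} it gives $b+\gamma\le\delta_1/2$ for small $\ep_0$. By continuity, Lemma \ref{en} then remains applicable. At the starting time $t_0$ it applies because of Lemma \ref{good}.

\emph{Step 1. The solution becomes slow.} Let $\cG_1=E+C_2(\alpha^3+v^2)$, where $C_2\ge C_1$ is a large constant. Then $\cG_1\asymp\gamma^3$ and $\cG_1(t_0)\asymp\alpha^3$. By \eqref{ip}, $\|F\|\ls\gamma^{3/2}$, and so
\[
\gamma^2\|F\|N_1\le c'(y^2+D_1)+C(c')\gamma^7 .
\]
We add \eqref{e2} and $C_2$ times \eqref{e3}, and use \eqref{Y}. As long as $\cG_1\le2\cG_1(t_0)$, this gives
\[
\tfrac d{dt}\cG_1+cv^2\ls\alpha^7 .
\]
Hence $\cG_1\le2\cG_1(t_0)$ persists for a time $c\alpha^{-4}$. The integral of $v^2$ over that time is $O(\alpha^3)$. So there is $t_1$ with
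\begin{equation}\label{t1}
b(t_1)+\gamma(t_1)\ls\alpha,\qquad v(t_1)^2\ls\alpha^7 .
\end{equation}

\emph{Step 2. A Lyapunov functional.} For a constant $\nu\in(0,1]$, to be chosen, put
\[
\cG_2=E+C_1\alpha^3+\nu\alpha^{-4}v^2 .
\]
We shall take $\ep_0$ so small that $\nu\alpha^{-4}\ge C_1$. Then $\gamma^3\ls\cG_2$ by \eqref{e1}, and $\cG_2(t_1)\ls\alpha^3$ by \eqref{t1}. The constants in these two bounds do not depend on $\nu$. So there is $M$, independent of $\nu$, such that $\cG_2(t)\le\cG_2(t_1)$ implies $\gamma(t)\le M\alpha/2$.

Consider the maximal interval, starting at $t_1$, on which $\gamma\le M\alpha$. Since $F(0)=0$, we have $\|F\|\le\Gamma y\le\Gamma v$. The right side of \eqref{e2} is therefore at most $KvN_1$, with $K=C(1+M^2\alpha^2\Gamma)$. By \eqref{Y} and \eqref{e3},
\[
\frac d{dt}\cG_2+(c-C\nu M^4)\,y^2+\alpha^{-4}\big(c\nu-C(\alpha K)^4\big)D_1\le0 .
\]
First fix $\nu$ so that $C\nu M^4\le c/2$. By \eqref{al}, $\alpha K=C(\alpha+M^2\alpha^3\Gamma)$ tends to zero with $\ep_0$. So we can then choose $\ep_0$ such that $C(\alpha K)^4\le c\nu/2$. With \eqref{ip} we obtain
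\[
\tfrac d{dt}\cG_2+cv^2\le0 .
\]
Thus $\gamma\le M\alpha/2$ on the maximal interval, which must then be $[t_1,\infty)$. Since $\cG_2\ge0$, integration completes the proof.\qed

\subsection{Proof of the main result}

We return to the original width $\Gamma$. Part (a) is Proposition \ref{count}. Part (b) follows from Lemma \ref{cond} and Propositions \ref{stable} and \ref{unstable}, by the principles of linearised stability and instability \cite[Theorems 5.1.1 and 5.1.3]{Hen}.

Assume now that $\ep\Gamma\le\ep_0$. By Proposition \ref{int}, $\|U(t+s)-U(t)\|\to0$ as $t\to\infty$, for each $s>0$. So the $\omega$-limit set consists of steady states. It is nonempty and connected, and by (a) it is finite. Hence $U(t)$ converges in $\cX$.

Let $\Gamma>\ell_c$. The basins of $U_1^\pm$ are open by (b). By Baire's theorem, it remains to show that the data attracted to any other steady state $U_*$ form a meagre set. The argument is standard, and we include it.

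The derivative of $S(1)$ at $U_*$ has spectrum outside the closed unit disc. Let $P_+\ne0$ be the corresponding projection, and let $P_-=1-P_+$. Choose norms adapted to this splitting. In a small closed ball about $U_*$, the inequality
\[
\|P_+(U-U')\|>\|P_-(U-U')\|
\]
is preserved by $S(1)$, and its left side grows by a fixed factor greater than one. Let $W$ be the closed set of points whose iterates all stay in that ball. Then no two points of $W$ satisfy this inequality. Every datum attracted to $U_*$ lies in one of the closed sets $S(j)^{-1}W$, $j\ge1$.

Suppose that such a set had an interior point $U_0$. Then the range of the derivative $DS(j)(U_0)$ would lie in the closed cone $\|P_+\cdot\|\le\|P_-\cdot\|$, so it would not be dense. On the other hand, a functional annihilating this range gives a solution of the adjoint linearised equation that vanishes at time zero. That equation has a self-adjoint principal part. Its lower order terms map $H^1$ to $L^2$ with norm $O(1+\|U(t)\|_{H^2})$, which is square integrable in time. Such equations have the backward uniqueness property \cite{BT}. So the adjoint solution vanishes identically, the functional is zero, and the range is dense.

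Thus each $S(j)^{-1}W$ is nowhere dense. This proves (c), and with it Theorem \ref{main}.\qed

\end{document}
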